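\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\sph}{\mathbb S}

\title[A short proof of the Wang--Xie area gaps]{A short proof of the Wang--Xie area gaps for minimal surfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Xie showed that the area of a linearly full closed minimal surface in $\sph^N$ exceeds $8\pi$ when $N\geq9$, and exceeds $2\pi^2$ when the surface is a torus and $N\geq5$. We give a short proof of these gaps, of their gap for Klein bottles, and of their volume bound in all dimensions. We keep the Cheng--Li--Yau comparison theorem, but estimate the tail of the heat trace directly, without Riesz means, Laplace transforms or computer verification. For surfaces we obtain $\Area>\frac{\pi}{13}(9m+20)$ whenever $\lambda_m\leq2$, which improves the constants behind the three gaps.
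\end{abstract}
\maketitle

\section{Introduction}

The area of a closed minimal surface in the unit sphere $\sph^N$ equals its Willmore energy, so lower bounds for it belong to both minimal surface theory and conformal geometry. Three values serve as benchmarks. The Clifford torus has area $2\pi^2$, the least possible in $\sph^3$ after the equator, by Li--Yau \cite{LY82} and Marques--Neves \cite{MN}. Lawson's surfaces $\xi_{\mathrm g,1}$ stay below $8\pi$ in every genus \cite{Kusner}. Lawson's bipolar Klein bottle $\tilde\tau_{3,1}\subset\sph^4$ has area $6\pi E(2\sqrt2/3)$ \cite{JNP}, where $E(k)=\int_0^{\pi/2}(1-k^2\sin^2\theta)^{1/2}d\theta$, and is conjectured to minimize the Willmore energy among Klein bottles \cite{HMB}.

In high codimension, the heat-trace comparison of Cheng--Li--Yau \cite{CLY} converts a supply of small Laplace eigenvalues into a lower bound for the volume; see also Ding--Ge--Li \cite{DGL}. The coordinate functions provide the first such eigenvalues, and further ones are forced by universal inequalities. These go back to Payne--P\'olya--Weinberger \cite{PPW} and, for minimal submanifolds of spheres, to Yang--Yau \cite{YY} and Cheng--Yang \cite{CY}. Harrell--Stubbe \cite{HS97} and El Soufi--Harrell--Ilias \cite{ESH} derived such inequalities from sum rules, which also give monotonicity formulas for Riesz means and heat traces \cite{HH,HS10,HS11}.

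Combining the Riesz-mean monotonicity with \cite{CLY}, Wang and Xie recently proved the next two theorems. We write $0=\lambda_0<\lambda_1\leq\cdots$ for the Laplace eigenvalues of the induced metric, repeated by multiplicity, and $\omega_n$ and $Z_n(t)$ for the volume and the heat trace of $\sph^n$.

\begin{theorem}[{\cite[Theorem 1.1]{WX}}]\label{thm:volume}
Given integers $n\geq2$ and $m\geq1$, put
\begin{equation}\label{eq:parameters}
 a=\frac{n^2}{4},\quad s=\frac{2m(n+2)}{m+1},\quad
 b=\frac{n((n+4)m-n)}{4(s+a)},\quad c=\frac{mn(n+2)(n+4)}{12(s+a)^2}.
\end{equation}
Every closed minimal immersion $f:M^n\to\sph^N$ with $\lambda_m\leq n$ satisfies
\[
 \Vol(f)\geq\omega_n\sup_{t>0}\frac{1+me^{-nt}+(b+3c/t)e^{-st}}{Z_n(t)}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{WX}}]\label{thm:gaps}
A linearly full closed minimal immersion $f:M^2\to\sph^N$ has
\begin{enumerate}
 \item[{\rm(1)}] $\Area(f)>8\pi$ when $N\geq9$;
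 \item[{\rm(2)}] $\Area(f)>2\pi^2$ when $M$ is a torus and $N\geq5$;
 \item[{\rm(3)}] $\Area(f)>6\pi E(2\sqrt2/3)$ when $M$ is a Klein bottle and $N\geq6$.
\end{enumerate}
\end{theorem}

The proof in \cite{WX} passes from a Yang-type inequality to the monotonicity of a normalized Riesz mean, bounds that mean below by a piecewise cubic, and takes a Laplace transform. The gaps then follow from evaluations checked in Mathematica. The purpose of this note is to prove both theorems without these steps. We deduce Theorem~\ref{thm:gaps} from the following bound, whose proof does not use Theorem~\ref{thm:volume} and involves no differential inequality.

\begin{theorem}\label{thm:linear}
Every closed minimal immersion $f:M^2\to\sph^N$ with $\lambda_m\leq2$ satisfies
\begin{equation}\label{eq:linear}
 \Area(f)>\frac{\pi}{13}(9m+20).
\end{equation}
In particular, $\Area(f)>\frac{\pi}{13}(9N+29)$ if $f$ is linearly full.
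\end{theorem}

For $m=7,8,10$ this exceeds the constants $C_7,C_8,C_{10}$ of \cite{WX}. The last assertion improves the bound $\frac{9\pi}{20}(N+5)$ found there.

The idea is to read the sum rules as a conservation law. Multiplication by $f$ defines an antisymmetric flux between eigenfunctions, and each eigenfunction has net outflow $n$. Hence a total flux $n(m+1)$ leaves the first $m+1$ eigenfunctions. Suppose that $n=2$ and that these account for all eigenvalues up to $2$. Then the flux arrives at eigenvalues whose weighted mean is below $8$, while an eigenfunction with eigenvalue at most $8$ can receive at most $2$. By convexity, the rest of the spectrum contributes at least as much to the heat trace as $m+1$ eigenvalues equal to $8$. Theorem~\ref{thm:volume} comes from the same flux and Jensen's inequality.

Several ingredients are borrowed. The plan of improving \cite{CLY} by bounding the rest of the heat trace is due to Wang and Xie. The sum rules, and the cancellation of antisymmetric terms, are standard in the works cited above. The trapezoid inequality used in Section~\ref{sec:volume} was applied to trace inequalities by Harrell--Stubbe \cite{HS10}. Playing a mass and a moment against a pointwise bound, as in Section~\ref{sec:surfaces}, is familiar from Li--Yau \cite{LY83}.

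As in \cite{WX}, tori in $\sph^5$ with $\lambda_1=2$ are handled by a theorem of El Soufi--Ilias \cite{ESI}. For Klein bottles we do not need the classification theorem of \cite{ESGJ}: Nadirashvili's multiplicity bound \cite{Nad}, which \cite{WX} uses for later refinements, is enough. A recent preprint of Ni--Wang \cite{NW} on the Willmore conjecture for all tori in $\sph^N$ covers Theorem~\ref{thm:gaps}(2) by a much longer argument, and is not used here. We do not revisit the comparison with Clifford products that \cite{WX} derives for $n\geq3$.

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec:prelim} states the comparison theorem and proves the sum rules and the flux estimate. Section~\ref{sec:volume} proves Theorem~\ref{thm:volume}. Section~\ref{sec:surfaces}, which can be read independently of it, proves Theorems~\ref{thm:linear} and~\ref{thm:gaps}. Three numerical inequalities are checked by hand in Appendix~\ref{sec:constants}.

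\section{Spectral preliminaries}\label{sec:prelim}

\subsection{The heat-trace comparison}

All manifolds are closed and connected, but need not be orientable. We regard a minimal immersion $f:M^n\to\sph^N$ as a map into $\mathbb R^{N+1}$ and give $M$ the induced metric. Fix a real orthonormal basis $u_0,u_1,\dots$ of $L^2(M)$ with $\Delta u_j=-\lambda_ju_j$, and let $Z_M(t)=\sum_{j\geq0}e^{-t\lambda_j}$.

Minimality means that $\Delta f=-nf$ \cite{Takahashi}. The $N+1$ components of a linearly full $f$ are therefore independent eigenfunctions with eigenvalue $n$, so that
\begin{equation}\label{eq:full}
 \lambda_{N+1}\leq n,\qquad\text{and}\qquad \lambda_{N+2}\leq n\ \text{ if }\lambda_1<n.
\end{equation}

\begin{theorem}[Cheng--Li--Yau \cite{CLY}]\label{thm:cly}
If $f:M^n\to\sph^N$ is a closed minimal immersion, then $\Vol(f)\geq\omega_nZ_M(t)/Z_n(t)$ for all $t>0$.
\end{theorem}

\subsection{Sum rules and the flux out of the low spectrum}

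Define
\[
 \mu_{ij}=\Bigl|\int_M u_iu_jf\,dV\Bigr|^2,\qquad
 w_{ij}=(\lambda_j-\lambda_i)\mu_{ij},
\]
where $|\cdot|$ is the norm of $\mathbb R^{N+1}$. Then $\mu_{ij}=\mu_{ji}\geq0$, $w_{ij}=-w_{ji}$, and $w_{ij}\geq0$ for $i<j$. We call $w_{ij}$ the \emph{flux} from $i$ to $j$. The sum rules of \cite{HS97,ESH} can be written as one identity.

\begin{lemma}\label{lem:sum}
For every $i\geq0$ and $r\in\mathbb R$,
\begin{equation}\label{eq:sum}
 \sum_j(\lambda_j-\lambda_i-r)^2\mu_{ij}=(n-r)^2+4\lambda_i.
\end{equation}
In particular, $\mu_{0j}=0$ unless $\lambda_j=n$, and
\begin{equation}\label{eq:moments}
 \sum_j\mu_{ij}=1,\qquad \sum_jw_{ij}=n,\qquad
 \sum_j(\lambda_j-\lambda_i)w_{ij}=n^2+4\lambda_i.
\end{equation}
\end{lemma}

\begin{proof}
By the product rule,
\[
 -(\Delta+\lambda_i+r)(u_if)=(n-r)u_if-2\,df(\nabla u_i).
\]
Since $f$ is a unit vector orthogonal to the image of the isometry $df$, the right side has squared $L^2$ norm $(n-r)^2+4\lambda_i$. The $j$-th Fourier coefficient of the left side is $(\lambda_j-\lambda_i-r)\int_Mu_iu_jf\,dV$. Thus \eqref{eq:sum} is Parseval's identity. The case $i=0$, $r=n$ gives the claim about $\mu_{0j}$. Adding the cases $r=\pm1$ shows that the series in \eqref{eq:moments} converge absolutely, and comparing powers of $r$ gives their values.
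\end{proof}

\begin{lemma}\label{lem:flux}
If $\lambda_m\leq n$, then
\begin{equation}\label{eq:flux}
 \sum_{i=0}^m\sum_{j>m}w_{ij}=n(m+1),\qquad
 \sum_{i=1}^m\sum_{j>m}w_{ij}\lambda_j\leq2n(n+2)m.
\end{equation}
\end{lemma}

\begin{proof}
Sum $\sum_jw_{ij}=n$ over $0\leq i\leq m$. The terms with $j\leq m$ cancel, which proves the equality. For $1\leq i\leq m$, \eqref{eq:moments} gives
\[
 \sum_jw_{ij}\lambda_j=n^2+(n+4)\lambda_i\leq2n(n+2).
\]
Sum over these $i$. The terms with $j=0$ vanish, and those with $1\leq j\leq m$ add up to $\frac12\sum_{i,j=1}^m(\lambda_j-\lambda_i)^2\mu_{ij}\geq0$. Discarding them proves the inequality.
\end{proof}

\begin{remark}
The ratio of the two right sides in \eqref{eq:flux} is the number $s$ of \eqref{eq:parameters}. For the totally geodesic $\sph^n$ and $m=n+1$, equality holds, and $s=2(n+1)$ is the next eigenvalue.
\end{remark}

\section{Tail estimates and geometric bounds}

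When $\lambda_m\leq n$ we have
\begin{equation}\label{eq:split}
 Z_M(t)\geq1+me^{-nt}+T(t),\qquad\text{where } T(t)=\sum_{j>m}e^{-t\lambda_j}.
\end{equation}
In view of Theorem~\ref{thm:cly}, it remains to bound the tail $T$ from below.

\subsection{The volume theorem for minimal submanifolds}\label{sec:volume}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
We must show that $T\geq S$, where $S(t)=(b+3c/t)e^{-st}$. Put $Dv=-2tv'+(2at-n)v$. Since $De^{-t\lambda}=\bigl(\frac t2(n^2+4\lambda)-n\bigr)e^{-t\lambda}$, the sum rules \eqref{eq:moments}, with $i$ and $j$ exchanged, give the absolutely convergent expansion
\[
 DT=\sum_{j>m}\sum_{i\geq0}w_{ij}k_{ij},\qquad
 k_{ij}=\Bigl(1+\frac t2(\lambda_j-\lambda_i)\Bigr)e^{-t\lambda_j}.
\]
For $m<i<j$, the terms $(i,j)$ and $(j,i)$ add up to $w_{ij}(k_{ij}-k_{ji})$. This is nonnegative, because the trapezoid rule overestimates the integral of a convex function:
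\[
 k_{ij}-k_{ji}=(t\lambda_j-t\lambda_i)\,\frac{e^{-t\lambda_i}+e^{-t\lambda_j}}2
 -\int_{t\lambda_i}^{t\lambda_j}e^{-x}\,dx\geq0.
\]

For the remaining terms, which have $i\leq m<j$, let
\[
 h(x)=\Bigl(1+\frac t2(x-n)\Bigr)e^{-tx}\qquad(x\geq n),
\]
and continue $h$ to $x<n$ by its tangent line $\bigl(1+\frac t2(n-x)\bigr)e^{-nt}$. On $[n,\infty)$ we have $h''=\frac{t^3}2(x-n)e^{-tx}\geq0$, and $h\to0$ at infinity. So $h$ is convex and decreasing. We have $k_{ij}\geq h(\lambda_j)$: for $\lambda_j\geq n$ because $\lambda_i\leq n$, and for $\lambda_j<n$ because $k_{ij}\geq e^{-t\lambda_j}\geq(1+t(n-\lambda_j))e^{-nt}$. Moreover, if $w_{0j}\neq0$, then $\lambda_j=n$ and $k_{0j}=h(0)$. Jensen's inequality and Lemma~\ref{lem:flux} now give
\begin{equation}\label{eq:DT}
 DT\geq\sum_{j>m}\Bigl(w_{0j}h(0)+\sum_{i=1}^mw_{ij}h(\lambda_j)\Bigr)\geq n(m+1)h(s).
\end{equation}

By \eqref{eq:parameters} we have $s>n$, $2(s+a)b=\frac n2(m+1)(s-n)$ and $6(s+a)c-nb=n(m+1)$. Therefore
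\[
 DS=\Bigl(2(s+a)bt+6(s+a)c-nb-\frac{3(n-2)c}{t}\Bigr)e^{-st}\leq n(m+1)h(s).
\]
Thus $D(T-S)\geq0$, which says that $t^{n/2}e^{-at}(T-S)$ is nonincreasing. This function tends to $0$ as $t\to\infty$, so $T\geq S$.
\end{proof}

\subsection{Area bounds for minimal surfaces}\label{sec:surfaces}

Now let $n=2$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The bound increases with $m$, so we may assume $\lambda_m\leq2<\lambda_{m+1}$. For $j>m$ let $F_j=\sum_{i=0}^mw_{ij}\geq0$ be the flux that $u_j$ receives from $u_0,\dots,u_m$. Here $w_{0j}=0$, since $\lambda_j\neq2$. Hence Lemma~\ref{lem:flux} gives
\begin{equation}\label{eq:F}
 \sum_{j>m}F_j=2(m+1),\qquad \sum_{j>m}F_j(8-\lambda_j)\geq16(m+1)-16m=16.
\end{equation}
The inequality $24y\leq(y+6)^2$, followed by \eqref{eq:sum} with $r=6$ and with $i,j$ exchanged, gives
\begin{equation}\label{eq:cap}
 F_j\leq\frac1{24}\sum_{i\geq0}(\lambda_j-\lambda_i+6)^2\mu_{ij}=\frac{\lambda_j+4}6.
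\end{equation}

Take $t_0=\frac12\log2$ and $\psi(x)=6\cdot2^{-x/2}/(x+4)$. This function is log-convex on $[0,\infty)$, so it lies above its tangent line at $x=8$. There
\[
 \psi(8)=\frac1{32},\qquad
 -\psi'(8)=\frac1{32}\Bigl(\frac{\log2}2+\frac1{12}\Bigr)>\frac1{32}\cdot\frac38 .
\]
By \eqref{eq:cap} and \eqref{eq:F},
\[
 T(t_0)\geq\sum_{j>m}F_j\psi(\lambda_j)
 \geq\sum_{j>m}F_j\bigl(\psi(8)-\psi'(8)(8-\lambda_j)\bigr)>\frac{m+1}{16}+\frac3{16}.
\]
So \eqref{eq:split} yields $Z_M(t_0)>1+\frac m2+\frac{m+4}{16}=\frac{9m+20}{16}$. Since $Z_2(t_0)<\frac{13}4$ by Lemma~\ref{lem:constants} and $\omega_2=4\pi$, Theorem~\ref{thm:cly} gives \eqref{eq:linear}. The last assertion follows from \eqref{eq:full}.
\end{proof}

For the lowest value of $N$ in parts (2) and (3) of Theorem~\ref{thm:gaps}, we use two published facts about the first eigenvalue.
\begin{enumerate}
 \item[(a)] If a minimal torus in a unit sphere has $\lambda_1=2$, then its metric is the flat Clifford metric, for which $\lambda_1$ has multiplicity $4$, or the flat equilateral metric, of area $4\pi^2/\sqrt3$ (El Soufi--Ilias \cite[Theorem 2.1]{ESI}).
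 \item[(b)] For every metric on the Klein bottle, $\lambda_1$ has multiplicity at most $5$ (Nadirashvili \cite[Theorem 1]{Nad}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
In each case we apply \eqref{eq:full}, then \eqref{eq:linear} and Lemma~\ref{lem:constants}.

(1) Here $\lambda_{10}\leq2$, so $\Area(f)>110\pi/13>8\pi$.

(2) If $N\geq6$ or $\lambda_1<2$, then $\lambda_7\leq2$, so $\Area(f)>83\pi/13>2\pi^2$. Otherwise $\lambda_1=2$ has multiplicity at least $6$, and (a) gives $\Area(f)=4\pi^2/\sqrt3>2\pi^2$.

(3) The eigenvalue $2$ has multiplicity at least $7$, so $\lambda_1<2$ by (b). Hence $\lambda_8\leq2$, and $\Area(f)>92\pi/13>6\pi E(2\sqrt2/3)$.
\end{proof}

\appendix
\section{The explicit constants}\label{sec:constants}

\begin{lemma}\label{lem:constants}
We have $Z_2(\frac12\log2)<\frac{13}4$, \ $2\pi<\frac{83}{13}$ \ and \ $6E(2\sqrt2/3)<\frac{92}{13}$.
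\end{lemma}

\begin{proof}
The eigenvalue $\ell(\ell+1)$ of $\sph^2$ has multiplicity $2\ell+1$, so
\[
 Z_2(\tfrac12\log2)=\sum_{\ell\geq0}(2\ell+1)2^{-\ell(\ell+1)/2}
 =1+\frac32+\frac58+\frac7{64}+\frac9{1024}+\cdots.
\]
The first four terms add up to $\frac{13}4-\frac1{64}$. Each later term is less than a quarter of the preceding one, so the rest is less than $\frac43\cdot\frac9{1024}<\frac1{64}$. Next, $2\pi<\frac{44}7<\frac{83}{13}$. Finally, the Cauchy--Schwarz inequality gives $E(k)\leq\frac\pi2\sqrt{1-k^2/2}$, whence
\[
 6E(2\sqrt2/3)\leq\pi\sqrt5<\frac{22}7\cdot\frac94=7+\frac1{14}<7+\frac1{13}=\frac{92}{13}.\qedhere
\]
\end{proof}

\end{document}
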